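\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\partial}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\FillRad}{FillRad}

\begin{document}
\title{Sweep-outs and homological filling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Glynn-Adey and Z. Zhu asked whether every Riemannian 3-sphere of diameter $d$ and volume $V$ can be swept out by 2-cycles of area at most $C\HF_1(2d)$, where $\HF_1$ is the homological filling function.

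We show that it cannot, and that the optimal bound is $C\HF_1(2d)(1+\log_+(V/d^3))$. We also prove the bound $C\HF_1(CV^{1/3})$, with no logarithm. Both estimates extend to all higher dimensions, which answers a question of Glynn-Adey and Liokumovich. Finally, we construct 3-disks of arbitrarily large width whose diameter, volume, boundary area and $\HF_1(2d)$ are all at most one.
\end{abstract}
\maketitle

\section{Introduction}

We give lower and upper bounds for the width $W(M)$ of a Riemannian $n$-manifold of diameter $d$ and volume $V$. The width and the filling functions $\HF_k$ are recalled in Definition~\ref{def:main}. The letters $c$ and $C$ stand for positive constants that depend only on $n$.

\begin{theorem}\label{thm:disk}
Let $M$ be the 3-disk or the 3-sphere. Given $N>0$, one can find a metric on $M$ with the following properties:
\begin{itemize}
\item The diameter, the volume and the area of $\dl M$ are at most $1$.
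\item $\HF_1(2d)\le 1$, with coefficients in $\Z$ or in $\Z_2$.
\item $W(M)>N$. In particular, on the disk every Lipschitz homotopy from $\dl M$ to a point passes through a surface of area greater than $N$.
\end{itemize}
\end{theorem}

\begin{remark}
Without the second item, and for homotopies, this is the main theorem of Glynn-Adey and Zhu~\cite{GZ}, which answered a question of P. Papasoglu~\cite{Pa13}. Papasoglu and E. Swenson~\cite{PS} treated surfaces of any genus; see also \cite{BI} and \cite[Appendix 5]{Gu07}. It is also shown in \cite{GZ} that the infimal area of a surface cutting a 3-sphere into parts of volume greater than $V/6$ is at most $3\HF_1(2d)$. So $\HF_1(2d)$ is unbounded on the spheres of \cite{PS}, which have no such cut of small area.
\end{remark}

Our main result determines how far the width can exceed the filling function.

\begin{definition}\label{def:main}
Unless stated otherwise, chains in $M$ are flat chains mod $2$ of finite mass and finite boundary mass \cite[4.2.26]{Fe}. An $n$-chain is thus a set of finite perimeter, up to null sets. Perimeter is measured in the interior of $M$. A \emph{sweep-out} is an $L^1$-continuous family $U_t$ of such sets with $U_0=\emptyset$ and $U_1=M$. The \emph{width} $W(M)$ is the infimum, over all sweep-outs, of the supremum of the perimeters of the $U_t$. Let
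\[
\HF_k(x)=\sup_{\mass(z)\le x}\ \inf_{\dl b=z}\mass(b),
\]
where $z$ runs over $k$-cycles and $\inf\emptyset=\infty$. With the convention $\HF_k(\infty)=\infty$, put
\[
F_2(\ell)=\HF_1(\ell),\qquad F_k(\ell)=\HF_{k-1}\big((k+1)F_{k-1}(\ell)\big),\qquad F=F_{n-1}.
\]
The \emph{filling radius} $\FillRad(M)$ of a closed manifold is the infimum of the numbers $\rho$ such that $M$, embedded in $L^\infty(M)$ by its distance functions, bounds in its $\rho$-neighbourhood.
\end{definition}

For $n=3$ we have $F=\HF_1$. This is at most the integral filling function, because a mod $2$ one-cycle can be oriented.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge3$ with $H_1(M;\Z_2)=0$, and let $\ell\ge6\FillRad(M)$. Then
\[
W(M)\le C\,F(\ell)\Big(1+\log_+\frac{V}{\ell^n}\Big),
\]
and the bound is achieved by a sweep-out by nested sets. Moreover, for each $\ep\in(0,\frac12]$ there is a set of volume within $\ep V$ of $V/2$ and of perimeter at most $CF(\ell)\log(1/\ep)$.
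\end{theorem}

M. Katz \cite{Ka} proved that $\FillRad(M)\le d/3$, and M. Gromov \cite{Gr} that $\FillRad(M)\le CV^{1/n}$. This gives the following.

\begin{corollary}\label{cor}
For $M$ as in Theorem~\ref{thm:main},
\[
W(M)\le C\,F(2d)\Big(1+\log_+\frac V{d^n}\Big)\qquad\text{and}\qquad W(M)\le C\,F(CV^{1/n}).
\]
\end{corollary}

Neither logarithm in Theorem~\ref{thm:main} can be replaced by a function of slower growth, in any dimension:

\begin{proposition}\label{prop:sharp}
For $n\ge3$ and every large integer $h$ there is a metric on $S^n$ with
\[
1\le d\le C,\qquad c\,3^h\le V\le C\,3^h,\qquad \HF_k(x)\le Cx\quad(1\le k\le n-2,\ x>0),
\]
in which every set of volume within $3^{-h}V$ of $V/2$ has perimeter at least $ch$. In particular $W\ge cF(2d)\log(V/d^n)$. The filling inequalities hold over both $\Z$ and $\Z_2$.
\end{proposition}

These statements settle two questions.

\smallskip\noindent
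Question 1 (Glynn-Adey and Zhu \cite{GZ}): Does $W(M)\le C\HF_1(2d)$ hold for all Riemannian 3-spheres?

\noindent
Question 2 (Glynn-Adey and Ye. Liokumovich \cite[\S1.2]{GL}): Can the width be bounded by homological filling functions, as the area of the smallest minimal hypersurface can?
\smallskip

Proposition~\ref{prop:sharp} answers the first negatively, and Corollary~\ref{cor} answers the second positively. Papasoglu and Swenson \cite{PS} also asked whether an inequality $\HF_1(x)\le Kx^2$ prevents a 3-sphere from being hard to cut. By Corollary~\ref{cor} it even implies $W\le CKV^{2/3}$.

Both questions originate in work of A. Nabutovsky and R. Rotman \cite{NR}, who bounded the mass of some stationary varifold by expressions of the form $CF(2d)$ and $CF(CV^{1/n})$. T. Zhang and Z. Zhu \cite{ZZ} recently proved a free-boundary version. That argument may stop at a stable hypersurface, and then it produces no sweep-out. Nabutovsky, Rotman and S. Sabourau \cite{NRS} used filling functions to bound families parametrized by arbitrary polyhedra, which does not control the width. Our diameter estimate is the analogue of the logarithmic bound for 2-disks and 2-spheres due to Liokumovich, Nabutovsky and Rotman \cite{LNR}.

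To prove Theorem~\ref{thm:main} we cut $M$ repeatedly and concatenate sweep-outs of the pieces, as in \cite{BS,GL}. Each cut comes from the filling argument of \cite{Gr,NR,GZ} and costs about $F(\ell)$. The difficulty is that the number of rounds is not controlled. The new observation is that $s$ curves of length $\ell/s$ form one cycle of length $\ell$, so they can be filled together for the price of one. We deduce that once there are many pieces, most of them can be cut at cost about $F(\ell)/s$. After logarithmically many rounds the costs then form a geometric series.

\begin{remark}
The use of trees to obstruct sweep-outs is due to S. Frankel and M. Katz \cite{FK}, and Liokumovich \cite{Li} used trees to obstruct bisections of surfaces. The interlaced tubes in the proof of Theorem~\ref{thm:disk} are modelled on the tori of D. Burago and S. Ivanov \cite{BI}.
\end{remark}

\subsection{Outline}
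Section~\ref{sec:lower} contains the examples. Section~\ref{sec:upper} contains the upper bound and can be read independently.

\section{Proof of Theorem~\ref{thm:disk} and Proposition~\ref{prop:sharp}}\label{sec:lower}

Let $Q$ be $S^n$ with four disjoint open balls removed, and let $R$ be the Euclidean cross
\[
R=\big([-2,2]\times[-1,1]\ \cup\ [-1,1]\times[-2,2]\big)\times[-1,1]^{n-2}.
\]
Embed $R$ and a star with four edges disjointly in $Q$, so that each boundary sphere meets $R$ in one end face and meets the star in one endpoint. Give $Q$ a metric that is Euclidean on $R$ and a product near $\dl Q$. We arrange that the four boundary spheres, each with its marked cube and point, are identified isometrically with one model $\Sigma$. Fix also a cap, that is, a ball with boundary $\Sigma$ and a product metric near it.

Take a copy of $Q$ for each vertex $v$ of the rooted ternary tree with generations $0,\dots,h$. Glue the copies along boundary spheres according to the edges, and cap off the unused spheres. The result $(M,g_0)$ is a connected sum of spheres, hence a sphere. Leaving out the cap at the root gives a disk, and the next two lemmas apply in both cases. Write $Q_v$ for the copy of $Q$ at $v$ together with its caps, and $R_v$ for its cross. The stars form a tree $\Gamma$, and the crosses form a flat region $G$.

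\begin{lemma}\label{lem:bisect}
Let $h$ be large and let $X$ be $M$ or $G$, with the metric $g_0$. If $\varphi:X\to\Z$ has mean value within $3^{-h}$ of $\frac12+\Z$, then its total variation $p$ in the interior of $X$ is at least $ch$.
\end{lemma}

\begin{proof}
We may assume $p\le h$. Let $X_v$ be $Q_v$ or $R_v$ respectively, and let $a_v\in\Z$ be a median of $\varphi$ on $X_v$. The domains $X_v$, and $X_v\cup X_w$ for adjacent $v,w$, have finitely many isometry types, independently of $h$. Their Poincar\'e inequalities give
\[
\sum_v\int_{X_v}|\varphi-a_v|\le Cp,\qquad k:=\sum_{\text{edges }vw}|a_v-a_w|\le Cp .
\]
The function equal to $a_v$ on $X_v$ is an integer constant plus a signed sum of $k$ indicator functions of branches. Here a branch is the union of the pieces at a vertex and at all its descendants. A branch that starts in generation $j\ge1$ has volume $b\,3^{h-j}+O(1)$, and $\vol X=b\,3^h+O(1)$, for a constant $b>0$. So there is a sum $x$ of $k$ terms of the form $\pm3^{-j}$ with
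\[
\dist(x,\tfrac12+\Z)\le C(p+1)3^{-h}.
\]
For large $h$ it follows that $\dist(3^ix,\Z)\ge\frac14$ whenever $0\le i\le h/2$. On the other hand, the triangle inequality gives
\[
\sum_{i\ge0}\dist(3^ix,\Z)\le k\big(\tfrac13+\tfrac19+\cdots\big)=\tfrac k2 .
\]
Hence $k\ge h/4$.
\end{proof}

Next we shorten $\Gamma$. Triangulate $Q$ and the cap once and for all, compatibly with the gluings, so that $\Gamma$ is a full subcomplex and no simplex meets both $\Gamma$ and $G$. Let $f:M\to[0,1]$ be the sum of the barycentric coordinates of the vertices outside $\Gamma$. Then $f^{-1}(0)=\Gamma$, and $f=1$ on $G$. Let $\theta\in(0,\frac14)$ be less than the reciprocal of the length of $\Gamma$, and put $\hat u=\min(1,\theta+f/\theta)$. Choose a smooth $u$ with $\hat u/2\le u\le\hat u$ and with $u=1$ where $f\ge2\theta$. Set
\[
g_1=u^2g_0 .
\]
In this metric $\Gamma$ has length at most $1$, so the diameter is at most $C$. The crosses are unchanged, so the diameter is at least $1$ and the volume is comparable to $3^h$.

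\begin{lemma}\label{lem:linear}
Let $1\le k\le n-2$. Over $\Z$ or $\Z_2$, every $k$-cycle $z$ in $(M,g_1)$ bounds a chain of mass at most $C\mass(z)$. The constant is independent of $h$ and $\theta$.
\end{lemma}

\begin{proof}
We first treat $g_0$. By the Federer--Fleming deformation theorem, null-homologous cycles in a fixed compact manifold satisfy a linear filling inequality. Slice $z$ in the collar of each sphere that joins two pieces, at a level where the mass of the slice is at most $C$ times the mass of $z$ in the collar. The slice bounds in its copy of $\Sigma$. For $k\ge2$ this holds because $H_{k-1}(\Sigma)=0$. For $k=1$ it holds because $\Sigma$ separates $M$, so the slice has total multiplicity zero. Filling the slices, we write $z=\sum z_v$, where $\sum\mass(z_v)\le C\mass(z)$ and $z_v$ is a cycle in $Q_v$ enlarged by collars. Since $H_k(Q_v)=0$, each $z_v$ has a linear filling.

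Now let $z$ have $g_1$-mass $m$. For $t\in[0,1]$ put $f_t=(1-t)f+t\max(0,2f-1)$. Define $P_t:M\to M$ by multiplying the barycentric coordinates of the vertices outside $\Gamma$ by $f_t/f$, and the others by $(1-f_t)/(1-f)$. Both ratios extend to Lipschitz functions of $(t,f)$, so this homotopy is $C$-Lipschitz for $g_0$. Since $f\circ P_t\le f$, we have $u\circ P_t\le2u$. Together with $u\le1$, this shows that the homotopy is $C$-Lipschitz for $g_1$ as well. Thus $z-P_{1\#}z$ bounds a chain of $g_1$-mass at most $Cm$.

The map $P_1$ sends $\{f\le\frac12\}$ into $\Gamma$, and $g_1=g_0$ on $\{f>\frac12\}$. Therefore $P_{1\#}z=z_1+z_2$, where $z_1$ has $g_0$-mass at most $Cm$ and $z_2$ is supported in $\Gamma$. There is a $C$-Lipschitz retraction $\pi:(M,g_0)\to\Gamma$: retract each copy of $Q$ to its star, sending each boundary sphere and each cap to its marked point. A tree carries no nonzero $k$-cycle, so $z_2=-\pi_\#z_1$. Hence $P_{1\#}z$ has $g_0$-mass at most $Cm$. We fill it by the first paragraph and use $g_1\le g_0$.
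\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix $h$. We claim that $g_1$ works for small $\theta$; only the perimeter bound remains to be checked. Let $c$ be as in Lemma~\ref{lem:bisect}. Suppose that for a sequence $\theta\to0$ there are sets of volume fraction within $3^{-h}$ of $\frac12$ and of perimeter at most $ch/2$. On each compact subset of $M\setminus\Gamma$ the metrics eventually equal $g_0$. So a subsequence of the sets converges in $L^1$ to a set $U$ whose $g_0$-volume fraction is within $3^{-h}$ of $\frac12$, and whose $g_0$-perimeter in $M\setminus\Gamma$ is at most $ch/2$. The closed set $\Gamma$ has zero $(n-1)$-dimensional measure, so this is the whole perimeter of $U$. This contradicts Lemma~\ref{lem:bisect}.
\end{proof}

For Theorem~\ref{thm:disk} we must reduce the volume while keeping the areas of sweep-outs large.

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
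Let $n=3$, fix $h$ and $g_1$, and put $\beta=3^{-h}$. The interior of $G$ is flat and simply connected. It therefore has a local isometry $x=(x_1,x_2,x_3)$ to $\R^3$, and we take the axes parallel to those of the crosses. Consider the three periodic families of lines
\[
L_i=\{x_{i+1}\in\tfrac13+\Z,\ x_{i+2}\in\tfrac23+\Z\},\qquad i\in\Z/3 .
\]
They are pairwise disjoint and miss the edges of the integer lattice. Choose smooth $\Z^3$-periodic functions $\chi_i:\R^3\to[0,1]$, with $\chi_i$ independent of $x_i$ and equal to $1$ on $L_i$, whose supports are also disjoint and miss these edges. Let $\zeta_j:\Int G\to[0,1]$ be smooth compactly supported functions that eventually equal $1$ on every compact set. Define
\[
g^{(j)}=\beta^2g_1+(1-\beta^2)\,\zeta_j\sum_i\chi_i(jx)\,(g_1-dx_i^2).
\]
Then $\beta^2g_1\le g^{(j)}\le g_1$. At each point some direction is contracted by the factor $\beta$, so the volume is at most $\beta\vol(M,g_1)\le C$. The boundary area is also at most $C$.

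We have $g^{(j)}=\beta^2g_1$ outside $\Int G$ and along the edges of the lattice $j^{-1}\Z^3$. From a point of $G$ we can reach, within length $C/j$, a lattice line in the short direction of its cross, and then follow it to $\dl G$. A point outside $\Int G$ is joined to $\Gamma$ by a path of $g_1$-length at most $C$ that avoids $\Int G$. So $d\le C\beta$ once $j\ge1/\beta$. A cycle of $g^{(j)}$-length at most $2d$ then has $g_1$-length at most $C$. Lemma~\ref{lem:linear} gives $\HF_1(2d)\le C$.

Suppose that for infinitely many $j$ there is a sweep-out with $g^{(j)}$-perimeters at most $p$. Choose from it a set $U_j$ containing half of the $g_0$-volume of $G$. The $g_1$-perimeters of the $U_j$ are at most $p/\beta^2$, so a subsequence converges in $L^1$ to a set $U$. Where $\zeta_j=1$ we have $g^{(j)}\ge\chi_i(jx)(g_1-dx_i^2)$. There the $g^{(j)}$-area element of a plane with Euclidean unit normal $\nu$ is at least $\chi_i(jx)|\nu_i|$. For $\phi\in C_c^\infty(\Int G)$ with $|\phi|\le1$ and for large $j$, the divergence theorem yields
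\[
\Big|\int_{U_j}\chi_i(jx)\,\dl_i\phi\Big|=\Big|\int_{U_j}\dl_i\big(\chi_i(jx)\phi\big)\Big|\le p .
\]
The functions $\chi_i(jx)$ converge weakly to the mean of $\chi_i$, a positive constant. Hence $|\int_U\dl_i\phi|\le Cp$ for each $i$, and $U$ has perimeter at most $Cp$ in $\Int G$. By Lemma~\ref{lem:bisect}, $p\ge ch$. Thus $W(M,g^{(j)})\ge ch$ for large $j$, with a smaller $c$. Rescaling by a fixed constant and taking $h$ large gives the required metric.

Finally, a Lipschitz homotopy $S_t$ from $\dl M$ to a point defines a sweep-out, in which $U_t$ is the mod $2$ image of $\dl M\times[0,t]$. The perimeter of $U_t$ is at most the area of $S_t$.
\end{proof}

\begin{remark}
Sweep-outs by integral cycles, of any nonzero degree, are allowed in \cite{GZ}. Such a sweep-out is the boundary of a path of integer-valued functions whose ends differ by a nonzero constant. The mean over $G$ passes through $\frac12+\Z$. So Lemma~\ref{lem:bisect} for $X=G$, and the argument just given, yield the same lower bounds for these sweep-outs.
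\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

We may assume $F(\ell)<\infty$. Put $H=2F(\ell)>0$. The functions $\HF_k$ are right-continuous. Indeed, cycles of bounded mass subconverge in the flat norm, mass is lower semicontinuous, and a cycle of small flat norm bounds a chain of small mass. After increasing $\ell$ slightly, with $H$ kept fixed, we may therefore assume that $\ell>6\FillRad(M)$ and that for all small $\delta>0$ the numbers
\[
H_2=\HF_1(\ell),\qquad H_k=\HF_{k-1}\big((k+1)H_{k-1}+\delta\big)\quad(3\le k\le n-1)
\]
are finite, with $H_{n-1}\le H$. Fix $\eta>0$ and such a $\delta\le\min(\eta,H)$. By Poincar\'e duality $H_{n-1}(M;\Z_2)=0$. So each $(n-1)$-cycle bounds exactly two sets, and they are complementary.

All subsets of $M$ that we cut or sweep out have finite perimeter. Write $\Omega^\circ$ for the set of points at which $\Omega$ has density one, and $\|z\|$ for the mass measure of a chain $z$. By theorems of De Giorgi and Federer \cite[\S3.5]{AFP}, $\|\dl U\|$ is the $(n-1)$-dimensional Hausdorff measure on the essential boundary $M\setminus(U^\circ\cup(M\setminus U)^\circ)$.

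\begin{definition}
Let $w(\Omega)$ be the infimum of $\max_i\|\dl U_i\|(\Omega^\circ)$ over all finite sequences $\emptyset=U_0\subset\dots\subset U_m=M$ such that $\vol(\Omega\cap U_i\setminus U_{i-1})\le\eta$ for every $i$.
\end{definition}

This number is finite, it is monotone in $\Omega$, and it vanishes when $\vol\Omega\le\eta$. We shall bound $w(M)$ independently of $\eta$.

\begin{lemma}\label{lem:cover}
If $E_1,\dots,E_q$ cover $\Omega$ except for a set of volume at most $\eta$, then
\[
w(\Omega)\le\max_jw(\Omega\cap E_j)+\sum_j\|\dl E_j\|(\Omega^\circ).
\]
\end{lemma}

\begin{proof}
Let $\Omega_j=\Omega\cap E_j\setminus\bigcup_{i<j}E_i$, and let $\Omega_{q+1}$ be the rest of $\Omega$. For $j=1,\dots,q+1$ in turn, run through the sets
\[
U'=\Omega_1\cup\dots\cup\Omega_{j-1}\cup(U\cap\Omega_j),
\]
where $U$ runs through an almost optimal sequence for $\Omega_j$. Finish with $M$. This is an admissible sequence for $\Omega$. A point of $\Omega^\circ$ outside the essential boundaries of all the $E_i$ belongs to exactly one $\Omega_l^\circ$. It lies in the essential boundary of $U'$ only if $l=j$ and it lies in that of $U$. Hence $\|\dl U'\|(\Omega^\circ)\le\|\dl U\|(\Omega_j^\circ)+\sum_i\|\dl E_i\|(\Omega^\circ)$.
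\end{proof}

Simplicial complexes below are finite, have dimension at most $n+1$, and have ordered vertices. Each $k$-simplex is thereby identified with $\Delta^k$. Simplicial chains are taken mod $2$.

\begin{definition}
A \emph{family} over a complex $Y$ is a linear map $D$ that takes simplicial $k$-chains of $Y$ to $(k-1)$-chains of $M$, commutes with $\dl$, and vanishes for $k\le1$. It is an \emph{$(r,\delta)$-family} if $\mass D(\sigma)\le r$ for each triangle $\sigma$, and $\mass D(\sigma)\le\delta$ for each simplex $\sigma$ of higher dimension.
\end{definition}

Families can be added, and they can be precomposed with chain maps. For each $(\ell,\delta)$-family $\alpha$ over $\Delta^k$, $k\le n-1$, we choose once and for all a $k$-chain $\Phi(\alpha)$. It is zero for $k\le1$. For $k\ge2$ it is a chain of least mass with
\[
\dl\Phi(\alpha)=\alpha(\Delta^k)+\sum_{e\text{ facet of }\Delta^k}\Phi(\alpha|_e).
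\]
By induction the right side is a cycle, since each face of codimension two occurs twice in its boundary. By the same induction $\mass\Phi(\alpha)\le H_k$. Likewise, if $D$ is an $(\ell,\delta)$-family over $Y$, then each $n$-simplex $\sigma$ of $Y$ gives an $(n-1)$-cycle
\begin{equation}\label{eq:z}
z_\sigma=D(\sigma)+\sum_{e\text{ facet of }\sigma}\Phi(D|_e),\qquad \mass(z_\sigma)\le(n+2)H .
\end{equation}

\begin{definition}
A set $\Omega$ is \emph{$a$-divisible} if there are an $(\ell,\delta)$-family $D$ over some $Y$ and an $(n+1)$-chain $\gamma$ of $Y$ with $D(\gamma)=M$, such that
\[
\|z_\sigma\|(\Omega^\circ)\le a\ \text{ for every $n$-simplex $\sigma$},\qquad\text{and}\qquad\sum_{\sigma\in\dl\gamma}\|z_\sigma\|(\Omega^\circ)\le a .
\]
\end{definition}

\begin{lemma}\label{lem:split}
An $a$-divisible set $\Omega$ has two disjoint subsets on each of which $w\ge w(\Omega)-(n+2)a$.
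\end{lemma}

\begin{proof}
Of the two sets bounded by $z_\sigma$, let $E_\sigma$ be one with $w(\Omega\cap E_\sigma)\le w(\Omega\setminus E_\sigma)$. For each $(n+1)$-simplex $\tau$, the chain $D(\tau)+\sum_{\sigma\in\dl\tau}E_\sigma$ is an $n$-cycle, so it equals $0$ or $M$.

If it equals $M$ for some $\tau$, then $n+2$ of the sets $E_\sigma$ cover $M$ except for a set of volume at most $\delta\le\eta$. Otherwise, summing over $\tau\in\gamma$ gives $M=\sum_{\sigma\in\dl\gamma}E_\sigma$, so these sets cover $M$. In both cases Lemma~\ref{lem:cover} provides a $\sigma$ with $w(\Omega\cap E_\sigma)\ge w(\Omega)-(n+2)a$. Take $\Omega\cap E_\sigma$ and $\Omega\setminus E_\sigma$.
\end{proof}

The main estimate is the second part of the next lemma. We postpone its proof until we have deduced the theorem. Put $\Lambda=1+V/\ell^n$ and $p=n^2+n+1$.

\begin{lemma}\label{lem:key}
\textup{(a)} Every set is $(n+2)H$-divisible.

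\textup{(b)} There is $B=B(n)\ge1$ with the following property. If $s\ge1$ is an integer and $\Omega_1,\dots,\Omega_m$ are disjoint sets with $m\ge B(s\Lambda)^p$, then at least $3m/4$ of them are $(BH/s)$-divisible.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $M$ and apply Lemmas~\ref{lem:key}(a) and~\ref{lem:split} for $k$ rounds. This produces $2^k$ disjoint sets, each with
\begin{equation}\label{eq:rounds}
w\ge w(M)-(n+2)^2Hk .
\end{equation}
If $\eta=\ep V$ and $k=\lceil\log_2(1/\ep)\rceil$, one of these sets has volume at most $\eta$, so $w(M)\le CH\log(1/\ep)$. Every admissible sequence for $M$ has a member of volume within $\ep V$ of $V/2$. This proves the last assertion of the theorem.

Now let $\eta$ be arbitrary, and take $k=\lceil\log_2(B\Lambda^p)\rceil$ in \eqref{eq:rounds}. We continue with further rounds $j=0,1,2,\dots$. At the start of round $j$ we have at least $(3/2)^jB\Lambda^p$ disjoint sets. Apply Lemma~\ref{lem:key}(b) with $s_j=\lfloor(3/2)^{j/p}\rfloor$. Split the divisible sets by Lemma~\ref{lem:split} and discard the others. The number of sets grows by a factor of at least $3/2$, and the lower bound for $w$ falls by at most $(n+2)BH/s_j$. Eventually there are more than $V/\eta$ sets, and then one of them has $w=0$. Therefore
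\[
w(M)\le(n+2)^2Hk+(n+2)BH\sum_{j\ge0}\frac1{s_j}<W_0:=CH(1+\log\Lambda),
\]
for a suitable $C$ and every $\eta$.

For each $\eta$ choose an admissible sequence with perimeters at most $W_0$. For rational $t\in[0,1]$ take its last member of volume at most $tV$. By compactness for sets of bounded perimeter, these sets converge in $L^1$ along a diagonal sequence $\eta\to0$. The limits $U_t$ are nested and $\vol U_t=tV$, so they extend continuously to all $t\in[0,1]$. By lower semicontinuity all perimeters are at most $W_0$.
\end{proof}

To prove Lemma~\ref{lem:key} we need a supply of families. Part (a) below is a chain-level form of the filling-radius constructions in \cite{Gr,NR,NRS}. Part (b) applies below the filling radius. It rests on the following theorem of Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}, which extends a theorem of L. Guth \cite{Gu17}; a short proof is in \cite{Pa20}.

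\emph{There is $\ep_n>0$ such that a compact metric space in which every ball of radius $\rho$ has $n$-dimensional Hausdorff content at most $\ep_n\rho^n$ maps continuously to an $(n-1)$-dimensional complex with fibres of diameter at most $\rho$.}

Pulling back the open stars of a fine subdivision, we see that such a space has a finite open cover of multiplicity at most $n$ by sets of diameter at most $2\rho$.

\begin{lemma}\label{lem:families}
For all $r,\delta'>0$ there are an $(r,\delta')$-family $D$ and an $(n+1)$-chain $\gamma$ with $D(\gamma)=M$ such that:

\textup{(a)} $\dl\gamma=0$ if $r>6\FillRad(M)$;

\textup{(b)} in every case $\dl\gamma$ has at most $C(V/r^n)^{n+1}$ simplices.
\end{lemma}

\begin{proof}
Let $T$ be a high barycentric subdivision of a smooth triangulation of $M$. Its edges have length at most $r/3$, and its simplices of positive dimension have mass at most $\delta'/(n+2)$. Suppose that we have the following data:
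\begin{itemize}
\item a complex $X\supset T$ whose vertices are placed in $M$, those of $T$ at their own positions, so that adjacent vertices are at distance at most $r/3$;
\item a chain $\gamma_0$ in $X$ with $\dl\gamma_0=[T]+K$, where no simplex of $K$ belongs to $T$.
\end{itemize}
Let $\psi$ be the linear map that sends simplices of $T$ to themselves, other vertices to their positions, other edges to minimizing geodesics, and all remaining simplices to zero. Then $D=\dl\psi+\psi\dl$ is an $(r,\delta')$-family that vanishes on $T$. Attach a cone over $T$ to $X$, extend $D$ by zero, and let $\gamma$ be $\gamma_0$ plus the cone over $[T]$. Then $\dl\gamma=K$ and $D(\gamma)=\psi(\dl\gamma_0)=M$. It remains to produce the data.

(a) Choose $\rho$ with $\FillRad(M)<\rho<r/6$. The fundamental cycle of a triangulation bounds a singular chain in the $\rho$-neighbourhood of $M\subset L^\infty(M)$. Subdivide it barycentrically many times, and move each vertex outside $M$ to a point of $M$ within distance $\rho$. The resulting sets of vertices span $X$. Discarding simplices with repeated vertices, we obtain $\gamma_0$ with $K=0$.

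(b) Put $\rho=r/33$ and $Z=\{x:\vol B(x,\rho)\le c\rho^n\}$. For small $c$ the theorem above applies to the compact set $Z$, with the distance of $M$. We get a cover $\mathcal O$ of $Z$ of multiplicity at most $n$ by relatively open sets of diameter at most $2\rho$. Let $P$ be a maximal $2\rho$-separated subset of $M\setminus Z$. Then $|P|\le CV/r^n$. For $O\in\mathcal O$, let $p_O$ be a point of $P$ within $3\rho$ of $O$ if there is one, and any point of $O$ otherwise.

Take $T$ of mesh at most $\rho$, and so fine that for each vertex $x\in Z$ some $O(x)\in\mathcal O$ contains $x$ and all its neighbours in $Z$. Put $q(x)=p_{O(x)}$ for such vertices. For a vertex $x\notin Z$, let $q(x)\in P$ be within $2\rho$ of $x$. In all cases $\dist(x,q(x))\le5\rho$. Regard the points $q(x)$ as new vertices, and let $\gamma_0$ be the prism chain
\[
\gamma_0=\sum_{[x_0,\dots,x_n]\in T}\ \sum_{j=0}^n\,[x_0,\dots,x_j,q(x_j),\dots,q(x_n)],
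\]
where simplices with repeated vertices count as zero. These sets of vertices span $X$, and each has diameter at most $11\rho=r/3$. We have $K=q_\#[T]$.

If all vertices of an $n$-simplex of $T$ lie in $Z$, then the $n+1$ sets $O(x_j)$ have a common point. Two of them coincide, so the simplex contributes nothing to $K$. If some vertex lies outside $Z$, then all vertices are within $3\rho$ of $P$, so $q$ sends all of them into $P$. Hence $K$ has at most $|P|^{n+1}$ simplices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Part (a) follows from Lemma~\ref{lem:families}(a) and \eqref{eq:z}.

For part (b), put $A=(n+3)2^{n+2}$ and $r=\ell/(As)$. Lemma~\ref{lem:families} gives an $(r,\delta')$-family $D$ over a complex $Y$, and a chain $\gamma$ with $D(\gamma)=M$ whose boundary has at most $N=C(s^n\Lambda)^{n+1}$ simplices. Since $N$ does not depend on $\delta'$, we may require
\begin{equation}\label{eq:delta}
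As\delta'\le\min\big(\delta,\ H/(sN)\big).
\end{equation}
We take $N\ge1$, and $B$ so large that $m\ge\max(s^2,sN)$. For an $(\ell,\delta)$-family $\alpha$ over $\Delta^{n-1}$ put $c_i(\alpha)=\|\Phi(\alpha)\|(\Omega_i^\circ)$. The sets $\Omega_i^\circ$ are disjoint, so
\begin{equation}\label{eq:sum}
\sum_{i=1}^mc_i(\alpha)\le H .
\end{equation}
We shall perturb $D$ by adding random sums of $s$ of its own pieces. By symmetry, each piece will then bear only about $1/s$ of the cost.

\smallskip
\emph{Step 1: the distribution.} Let $\Delta=\Delta^{n+1}$. Identify each $k$-simplex $\tau$ of $Y$ with the face of $\Delta$ spanned by the first $k+1$ vertices. Pulling back $D|_\tau$ by a simplicial retraction $\Delta\to\tau$ gives an $(r,\delta')$-family $\alpha_\tau$ over $\Delta$. Let $\mathcal A$ be the finite set of these families. Let $\mathcal L$ be the set of all chain maps $C_*(\Delta^{n-1};\Z_2)\to C_*(\Delta;\Z_2)$, including the zero map. Its size depends only on $n$.

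Let $\pi=(\pi_1,\dots,\pi_m)$ be a tuple of probability measures on $\mathcal A$. A \emph{sample} is a pair $(i,\alpha)$, where $i$ is uniform in $\{1,\dots,m\}$ and $\alpha$ has law $\pi_i$. A \emph{label} is the sum of the families in $s$ independent samples. For $\alpha\in\mathcal A$ and independent labels $\omega_0,\dots,\omega_{n+1}$, define
\[
u_i(\alpha,\pi)=\sum_{\lambda\in\mathcal L^{n+2}}\E\,c_i\big((\alpha+\omega_0)\lambda_0+\omega_1\lambda_1+\dots+\omega_{n+1}\lambda_{n+1}\big).
\]
Each value of the family inside $c_i$ is a sum of at most $As$ values of members of $\mathcal A$. So it is an $(\ell,\delta)$-family, and the definition makes sense.

The functions $u_i$ are continuous in $\pi$. As in Nash's existence proof \cite{Na}, assign to $\pi$ the set of tuples whose $i$-th member is supported on the maximizers of $u_i(\cdot,\pi)$, for every $i$. This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $\pi$, which we use from now on. Put $u_i=\max_\alpha u_i(\alpha,\pi)$.

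Let $(i_0,\alpha_0),\dots,(i_s,\alpha_s)$ be samples, independent of each other and of the labels, and put
\[
\Xi_\lambda=(\alpha_0+\dots+\alpha_s)\lambda_0+\omega_1\lambda_1+\dots+\omega_{n+1}\lambda_{n+1}.
\]
The fixed point property and the symmetry of $\Xi_\lambda$ in the samples give
\[
\frac1m\sum_iu_i=\sum_\lambda\E\,c_{i_0}(\Xi_\lambda)=\frac1{s+1}\sum_\lambda\E\sum_{t=0}^sc_{i_t}(\Xi_\lambda).
\]
By \eqref{eq:sum}, the inner sum is at most $(1+J)H$, where $J$ counts the pairs $t<t'$ with $i_t=i_{t'}$. Since $\E J=s(s+1)/(2m)\le1$, we conclude that
\begin{equation}\label{eq:u}
\frac1m\sum_iu_i\le\frac{CH}s .
\end{equation}

\smallskip
\emph{Step 2: the perturbed family.} Let $Y'$ be the third barycentric subdivision of $Y$, and let $\gamma'$ be the subdivision of $\gamma$. A vertex $v$ of $Y'$ is an increasing sequence of flags of simplices of $Y$. Denote its smallest flag by $v^-$ and its largest by $v^+$. Let $y(v)$ be a vertex of the smallest simplex in $v^+$. For a simplex $\tau$ of $Y$, let $Y_\tau$ be the full subcomplex of $Y'$ on the vertices with $\tau\in v^-$. The vertices $v_0\subset\dots\subset v_k$ of a simplex $e$ of $Y'$ satisfy
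\[
v_k^-\subset\dots\subset v_0^-\subset v_0^+\subset\dots\subset v_k^+ .
\]
This has three consequences.
\begin{enumerate}
\item[(i)] The simplex $e$ lies in some $Y_\tau$: take any $\tau\in v_k^-$.
\item[(ii)] The simplices $\tau$ for which $e$ meets $Y_\tau$ form a flag, namely $v_0^-$.
\item[(iii)] If $e$ meets $Y_\tau$, then $y$ maps the vertices of $e$ into $\tau$.
\end{enumerate}
In particular $y:Y'\to Y$ is simplicial. It sends each vertex to a vertex of its carrier, so $y_\#\gamma'=\gamma$.

For a simplex $e\subset Y_\tau$ of dimension at most $n-1$, view $y_\#e$ as a chain in $\tau\subset\Delta$, and let $\kappa_\tau(e)$ be its cone from the first vertex of $\Delta$. Put $\kappa_\tau(e)=0$ for all other simplices of $Y'$. The chain map
\[
\lambda_\tau=\dl\kappa_\tau+\kappa_\tau\dl:C_*(Y')\to C_*(\Delta)
\]
vanishes on simplices disjoint from $Y_\tau$ and on all $(n+1)$-simplices. It equals $y_\#$ on the simplices of $Y_\tau$ of dimensions $1,\dots,n-1$.

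Give each simplex $\tau$ of $Y$ an independent label $\omega_\tau$, and set
\[
D'=Dy_\#+\sum_\tau\omega_\tau\lambda_\tau .
\]
By (ii), at most $n+2$ terms of the sum are nonzero on any simplex. So for all values of the labels $D'$ is an $(\ell,As\delta')$-family over $Y'$, and $D'(\gamma')=D(\gamma)=M$. If $e$ is an $(n-1)$-simplex and $e\subset Y_\tau$, then
\[
D'|_e=(\alpha_\tau+\omega_\tau)\lambda_\tau|_e+\sum_{\tau'\ne\tau}\omega_{\tau'}\lambda_{\tau'}|_e .
\]
Thus $\E\,c_i(D'|_e)$ is one of the terms of $u_i(\alpha_\tau,\pi)$. By (i),
\begin{equation}\label{eq:each}
\E\,c_i(D'|_e)\le u_i\qquad\text{for every $(n-1)$-simplex $e$ of $Y'$.}
\end{equation}
Put $b_i=\sum_{\sigma\in\dl\gamma'}\sum_{e\in\dl\sigma}\E\,c_i(D'|_e)$. By \eqref{eq:sum} the average of the $b_i$ is at most $CNH/m\le CH/s$. With \eqref{eq:u} and Markov's inequality, this shows that
\begin{equation}\label{eq:good}
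u_i+b_i\le CH/s
\end{equation}
for at least $3m/4$ indices $i$. Fix one of them.

\smallskip
\emph{Step 3: fixing the labels.} We claim that the labels can be chosen so that
\begin{equation}\label{eq:all}
c_i(D'|_e)\le C\,\E\,c_i(D'|_e)\qquad\text{for all $(n-1)$-simplices $e$ simultaneously.}
\end{equation}
We fix them one at a time, in order of nondecreasing $\dim\tau$. When the turn of $\tau$ comes, consider each $e$ that meets $Y_\tau$. Let $G_e(\omega)$ be the conditional expectation of $c_i(D'|_e)$, given the labels already fixed and $\omega_\tau=\omega$.

There may be many such $e$, but they give boundedly many functions $G_e$. Indeed, by (iii) we have $Dy_\#|_e=\alpha_\tau\mu$ for some $\mu\in\mathcal L$. By (ii), any other label that affects $e$ belongs either to a proper face of $\tau$, and has been fixed, or to a simplex properly containing $\tau$, and is still random. The random labels are independent and identically distributed. So $G_e$ is determined by $\mu$, by the maps $\lambda_{\tau'}|_e\in\mathcal L$ for the faces $\tau'\subseteq\tau$, and by a list of at most $n+1$ further elements of $\mathcal L$. The number of possibilities is at most some $L=L(n)$.

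By Markov's inequality there is a value of $\omega_\tau$ at which each of these functions is at most $2L$ times its mean. Choose such a value. By (ii), the conditional expectation of a given $c_i(D'|_e)$ changes at most $n+2$ times during the process. This proves \eqref{eq:all}, with $C=(2L)^{n+2}$.

Finally, form the cycles $z_\sigma$ of \eqref{eq:z} for the family $D'$ so obtained. By \eqref{eq:each} and \eqref{eq:all},
\[
\|z_\sigma\|(\Omega_i^\circ)\le As\delta'+Cu_i,\qquad
\sum_{\sigma\in\dl\gamma'}\|z_\sigma\|(\Omega_i^\circ)\le CNAs\delta'+Cb_i .
\]
Both are at most $CH/s$, by \eqref{eq:delta} and \eqref{eq:good}. This constant $C$ does not depend on $B$, so $\Omega_i$ is $(BH/s)$-divisible for $B$ large enough.
\end{proof}

\paragraph{Further Work:} The proof of Theorem~\ref{thm:main} gives no control on the topology of the cycles, and its constants are far from optimal. We do not know whether the theorem has a genus zero form, which would be closer to Papasoglu's original problem.

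\paragraph{Question.} Suppose that on a Riemannian 3-sphere every finite collection of loops of total length at most $x$ bounds disks of total area at most $\mathcal D(x)$. Is there a sweep-out by maps of $S^2$ of area at most $C\,\mathcal D(CV^{1/3})$?

\end{document}
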